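\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\EE}[2]{{}_{#1}\mathcal{E}_{#2}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent\underline{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{THE FUKAYA TYPE CATEGORIES\\ VIA TRACES OF TWISTING COCHAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Nest and Tsygan \cite{NT} associated to every associative algebra $A$ a category modelled on Fukaya's category of symplectomorphisms. Its objects are the automorphisms of $A$. Its morphisms are twisted Hochschild chains of the algebra $\E$ of Hochschild cochains of $A$. Their main theorem provides natural morphisms of complexes
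\begin{align}
\bullet &: C_*(A,A_\alpha)\otimes C_*(\E,\EE\alpha\beta)\to C_*(A,A_\beta),\label{mod}\\
\bullet &: C_*(\E,\EE\alpha\beta)\otimes C_*(\E,\EE\beta\gamma)\to C_*(\E,\EE\alpha\gamma),\label{cat}
\end{align}
which are associative up to homotopy and extend their untwisted pairings. The shuffle product, the cap product and the Lie derivative are special cases. They define the maps by explicit formulas and leave both properties to a direct computation.

We prove this theorem, for the same formulas and over any commutative ring, without that computation. The idea comes from ordinary functors. Two natural transformations $u:F\alpha\to\beta F$ and $v:G\beta\to\gamma G$ can be pasted together:
$$
u*v:\quad GF\alpha\xrightarrow{\ G(u)\ }G\beta F\xrightarrow{\ v(F)\ }\gamma GF .
$$
Pasting is associative because functors preserve composition. An $A_\infty$ functor preserves composition up to homotopy, so for $A_\infty$ functors pasting is associative up to homotopy. We let $F$ be a family of $A_\infty$ endomorphisms of $A$ parametrized by a coalgebra. Then $u$ has a trace $\tr u$ with values in Hochschild chains. The trace commutes with differentials, every chain is a value of a trace, and the formulas of \cite{NT} are the expansion of
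$$
\tr u\bullet\tr v=\tr{u*v}.
$$
The theorem follows, with an explicit homotopy. The proof, with all definitions, occupies Sections \ref{cochains}--\ref{fukaya}.

For trivial automorphisms, Tamarkin and Tsygan \cite{TT} extended the products to an $A_\infty$ structure. The proof in \cite{T} sorts the terms of the identities into families and cancels them, using a formula in terms of trees for the differential of an iterated brace operation. Saneblidze \cite{S} obtained a related product from a diagonal on certain polytopes. Twisted chains are studied as a trace functor up to homotopy by Wei \cite{W}; see also \cite{NT2}. In our proof the differential is never applied to the explicit formulas, and no brace relations, resolutions or transfer of structure are needed.

The ingredients have known sources. Lemma \ref{trace} is a version with coefficients of Quillen's description of Hochschild and cyclic chains as cocommutative elements of a bar construction \cite{Q}. Composition of families of $A_\infty$ functors is the product on the bar construction of $\E$ found by Getzler--Jones \cite{GJ} and Gerstenhaber--Voronov \cite{GV}; compare \cite{L,K}. Lemma \ref{subst} is the usual action of $A_\infty$ functors on twisted complexes \cite{Se}. That lax squares act on categorical traces is also well known \cite{BN}, and an interpretation of the untwisted product through $A_\infty$ functors was asked for in \cite{DTT}. Our contribution is the identity $\tr u\bullet\tr v=\tr{u*v}$ and the proofs based on it.

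The last two sections are not needed for the main theorem. In them the same method gives the $A_\infty$ category conjectured in \cite{NT} and the pairing of periodic cyclic complexes. Apart from the definitions, nothing is quoted from the works above.

\section{The Hochschild cochain complex}\label{cochains}

We work with graded modules over a commutative unital ring $k$ and use the Koszul sign rule. Differentials have degree one, and $df=d\circ f-(-1)^{\deg f}f\circ d$ for a linear map $f$. The shift $s$ has degree $-1$, and $|a|=\deg sa$. For a sequence $a_1,\dots,a_n$ put $\eta_i=|a_1|+\dots+|a_i|$. Algebras are differential graded and unital. Coalgebras are differential graded, counital, coaugmented and conilpotent.

For linear maps $f_i$ defined on a coalgebra $K$ put
$$
f_1|\cdots|f_n=(f_1\otimes\cdots\otimes f_n)\circ\Delta^n ,
$$
where $\Delta^n:K\to K^{\otimes n}$ is the iterated coproduct. If $R$ is an algebra, then $\Hom(K,R)$ is an algebra: $f\cdot g$ is $f|g$ followed by multiplication. A \emph{twisting cochain} is an element $x$ of degree one which vanishes on the coaugmentation and satisfies $dx=x\cdot x$. Twisting cochains form a differential graded category. A morphism $u:x\to y$ is any element of $\Hom(K,R)$, composition is the product, written from left to right, and the differential is
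\begin{equation}\label{nabla}
\nabla u=du-x\cdot u+(-1)^{\deg u}\,u\cdot y .
\end{equation}
An \emph{arrow} is a morphism of degree zero with $\nabla u=0$. With $y=x$, formula (\ref{nabla}) also makes sense for maps from $K$ to an $R$-bimodule.

The bar construction $\B R=\bigoplus_{n\ge0}(sR)^{\otimes n}$ is a coalgebra under deconcatenation, with the differential
\begin{equation}\label{bar}
\begin{split}
d(sr_1\otimes\cdots\otimes sr_n)={}&-\sum_i(-1)^{\eta_{i-1}}\cdots\otimes s\,dr_i\otimes\cdots\\
&+\sum_i(-1)^{\eta_i}\cdots\otimes s(r_ir_{i+1})\otimes\cdots .
\end{split}
\end{equation}
The map $\tau:\B R\to R$ which sends $sr$ to $r$ and kills words of other lengths is a twisting cochain. For a twisting cochain $x$ and morphisms $u_i:x_{i-1}\to x_i$, define maps $K\to\B R$ by
$$
\hat x=\sum_{j\ge0}\underbrace{sx|\cdots|sx}_{j},\qquad
[u_1,\dots,u_n]=\hat x_0|su_1|\hat x_1|\cdots|su_n|\hat x_n .
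$$
An empty bracket at $x$ means $\hat x$. Then
\begin{align}
\Delta\circ[u_1,\dots,u_n]&=\sum_{i=0}^n\big([u_1,\dots,u_i]\otimes[u_{i+1},\dots,u_n]\big)\circ\Delta,\label{cop}\\
d[u_1,\dots,u_n]&=-\sum_i(-1)^{\eta_{i-1}}[\dots,\nabla u_i,\dots]+\sum_i(-1)^{\eta_i}[\dots,u_i\cdot u_{i+1},\dots].\label{diff}
\end{align}
The first formula lists the places where a word can be cut. For the second, apply (\ref{bar}): the terms with $dx_i$ cancel those with $x_i\cdot x_i$, and the terms with $du_i$, $x_{i-1}\cdot u_i$ and $u_i\cdot x_i$ add up to the term with $\nabla u_i$. For $n=0$ the formulas say that $\hat x$ is a morphism of coalgebras.

Now fix an algebra $A$ and put $\B=\B A$. A \emph{family} over a coalgebra $L$ is a twisting cochain $G:L\otimes\B\to A$. For example, an automorphism $\alpha$ gives the family $\alpha\circ\tau$ over $k$, which we denote by $\alpha$. Let $x$ be a twisting cochain $K\to A$, and let $u_i$ be composable morphisms of such cochains. For any $w:L\otimes\B\to A$ put
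$$
w(x)=w\circ\hat x,\qquad G(u_1,\dots,u_n)=G\circ[u_1,\dots,u_n].
$$
These are maps $L\otimes K\to A$. Here and below we omit identity maps and counits of parameter coalgebras, and we reorder these coalgebras freely.

\begin{lemma}\label{subst}
Let $G$ and $H$ be families.

(a) The map $w\mapsto w(x)$ is a morphism of algebras. In particular, $G(x)$ is a twisting cochain.

(b) If $p:x\to y$ and $q:y\to z$ are arrows, then $G(p):G(x)\to G(y)$ is an arrow, and
$$
\nabla G(p,q)=G(p\cdot q)-G(p)\cdot G(q).
$$

(c) For a morphism $u:x\to y$ and a morphism of families $v$,
$$
w(G(x))=w(G)(x),\qquad H(G(u))=H(G)(u),\qquad H(v(x))=H(v)(x).
$$
\end{lemma}
\pf Part (a) holds because $\hat x$ is a morphism of coalgebras. For (b), differentiate $G\circ[u_1,\dots,u_n]$, using $dG=G\cdot G$ and (\ref{cop}). Moving the terms $i=0$ and $i=n$ to the left gives
\begin{equation}\label{functor}
\nabla G(u_1,\dots,u_n)=\sum_{0<i<n}(-1)^{\eta_i}G(u_1,\dots,u_i)\cdot G(u_{i+1},\dots,u_n)-G\circ d[u_1,\dots,u_n].
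\end{equation}
By (\ref{diff}), $d[p]=0$ and $d[p,q]=-[p\cdot q]$, which proves (b). For (c), expand $\hat G$ and $[v]$ by their definitions and use (\ref{cop}). This gives
$$
\hat G\circ\hat x=\widehat{G(x)},\qquad \hat G\circ[u]=[G(u)],\qquad [v]\circ\hat x=[v(x)].
$$
Compose these with $w$ or $H$. \epf

The Hochschild cochain complex $\EE\alpha\beta=C^*(A,{}_\alpha A_\beta)$ consists of the morphisms $\alpha\to\beta$ in $\Hom(\B,A)$ which are normalized, that is, vanish on words containing $s1$. Its differential is $\nabla$, and the product in $\Hom(\B,A)$ is the cup product $\smile$. Put $\E=\EE\id\id$. As in \cite{NT}, $\EE\alpha\beta$ is a bimodule over $\E$: a cochain $D$ acts on the left through $D(\alpha)$ and on the right through $\beta(D)=\beta\circ D$. For $E_i\in\E$ the braces are
$$
D\{E_1,\dots,E_n\}=D\circ[E_1,\dots,E_n].
$$
If one argument $E_0$ lies in $\EE\alpha\beta$, then on the right hand side each $E_i$ before $E_0$ is replaced by $E_i(\alpha)$, and each $E_i$ after it by $\beta(E_i)$. This gives the twisted braces of \cite{NT}.

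View maps $K\to\Hom(\B,A)$ as maps $K\otimes\B\to A$. The differential of a degree one map $X:K\to\E$ then becomes $dX-\tau\cdot X-X\cdot\tau$. So if $X$ vanishes on the coaugmentation, it is a twisting cochain exactly when $F=\tau+X$ is a family. Moreover $F(\alpha)=\alpha+X(\alpha)$ and $\beta(F)=\beta+\beta(X)$. Hence for $u:K\to\EE\alpha\beta$ the differential (\ref{nabla}), formed with $X$ and the bimodule structure, is the differential of the morphism $u:F(\alpha)\to\beta(F)$.

\begin{definition}
A square of type $(\alpha,\beta)$ over $K$ is a twisting cochain $X:K\to\E$ together with a map $u:K\to\EE\alpha\beta$ which is an arrow $F(\alpha)\to\beta(F)$.
\end{definition}

Let $(X,u)$, $(Y,v)$, $(Z,w)$ be squares of consecutive types $(\alpha,\beta)$, $(\beta,\gamma)$, $(\gamma,\delta)$, with families $F$, $G$, $H$. Put
$$
X*Y=G(F)-\tau,\qquad u*v=G(u)\cdot v(F).
$$
We have $\hat F=\sum[X,\dots,X]$, the brackets being formed at $\tau$, and similarly for $F(\alpha)$ and $\beta(F)$. Therefore
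\begin{equation}\label{expand}
\begin{gathered}
X*Y=X+\sum Y\{X,\dots,X\},\qquad v(F)=\sum v\{X,\dots,X\},\\
G(u)=u+\sum Y\{X,\dots,X,u,X,\dots,X\},
\end{gathered}
\end{equation}
where each string of $X$'s has any length $\ge0$. Braces and cup products preserve normalized cochains. So these maps, and the map $\theta$ below, take values in normalized cochains.

\begin{proposition}\label{paste}
The pair $(X*Y,u*v)$ is a square of type $(\alpha,\gamma)$. One has $(X*Y)*Z=X*(Y*Z)$ and
$$
(u*v)*w-u*(v*w)=\nabla\theta,\qquad \theta=H\big(G(u),v(F)\big)\cdot w(G(F)).
$$
\end{proposition}
\pf By Lemma \ref{subst}, $H(G(F))=H(G)(F)$, and we have arrows
$$
p=G(u):G(F)(\alpha)\to G(\beta(F)),\qquad q=v(F):G(\beta(F))\to\gamma(G(F)).
$$
By parts (a) and (c),
$$
(u*v)*w=H(p\cdot q)\cdot w(G(F)),\qquad u*(v*w)=H(p)\cdot H(q)\cdot w(G(F)).
$$
Since $w(G(F))$ is an arrow, part (b) finishes the proof. \epf

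\section{The Hochschild chain complex}\label{chains}

For a bimodule $M$ over an algebra $R$ put $\widetilde C_*(R,M)=M\otimes\B R$. We write $(m,r_1,\dots,r_n)$ for $m\otimes sr_1\otimes\cdots\otimes sr_n$, and call $n$ its length. The total Hochschild differential $b$ is the differential of the tensor product plus the two terms
\begin{equation}\label{ends}
(-1)^{\deg m}(mr_1,r_2,\dots,r_n)-(-1)^{|r_n|(\deg m+\eta_{n-1})}(r_nm,r_1,\dots,r_{n-1}).
\end{equation}
The complex $C_*(R,M)$ is the quotient by the degenerate chains, those with some $r_i=1$. The bimodule $A_\alpha$ is $A$ with the right action twisted by $\alpha$.

For a coalgebra $K$ let $K^\natural$ be the subcomplex of elements $c$ for which $\Delta c$ is symmetric. For such $c$, applying $\Delta^i\otimes\Delta^j$ to $\Delta c$ shows that \emph{every $\Delta^nc$ is invariant under cyclic permutations}. Clearly $K^\natural\otimes L^\natural$ maps to $(K\otimes L)^\natural$. Given a twisting cochain $x:K\to R$, define the \emph{trace} of a map $u:K\to M$ by
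$$
\tr u=\tr u_x=u|\hat x\ :\ K^\natural\to\widetilde C_*(R,M).
$$

\begin{lemma}\label{trace}
(a) $d\tr u=\tr{\nabla u}$.

(b) There are $K$, $x$ and a map $u$ of degree zero with $\nabla u=0$ such that $\tr u\circ\nu=\id$ for a morphism of complexes $\nu:\widetilde C_*(R,M)\to K^\natural$.
\end{lemma}
\pf (a) Since $d\hat x=0$, the differential of the tensor product contributes $\tr{du}$. The first term of (\ref{ends}) takes the first letter of $\hat x$ and contributes $(-1)^{\deg u}\tr{u\cdot x}$. The second takes the last letter and moves it to the front. By cyclic invariance it contributes $-\tr{x\cdot u}$.

(b) Let $K$ be the bar construction of the square zero extension $R\oplus\epsilon M$, where $\deg\epsilon=1$. Write its twisting cochain $\tau$ as $x+\epsilon u$. The equation $d\tau=\tau\cdot\tau$ says that $dx=x\cdot x$ and $\nabla u=0$. As a graded coalgebra, $K$ consists of words in $sR\oplus M$. The cyclically invariant tensors with exactly one letter from $M$ form a subcomplex of $K^\natural$. The map $\tr u$ sends such a tensor to its part in which that letter comes first. This part is arbitrary and determines the tensor. So $\tr u$ maps the subcomplex isomorphically onto $\widetilde C_*(R,M)$, and we take for $\nu$ the inverse. \epf

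For $R=\E$ and $M=\EE\alpha\beta$ the pair $(x,u)$ in (b) is a square. We call it the \emph{universal square}.

We now recall the product (\ref{cat}), at first on the complexes $\widetilde C_*$:
\begin{equation}\label{bullet}
\begin{split}
&(E_0,\dots,E_n)\bullet(D_0,\dots,D_m)\\
&\quad=\sum\pm\big(E_0\smile D_0\{\dots\},\dots,D_1\{\dots\},\dots,D_m\{\dots\},\dots\big)\\
&\qquad+\sum\pm\big(D_m\{\dots,E_0,\dots\}\smile D_0\{\dots\},\dots,D_1\{\dots\},\dots,D_{m-1}\{\dots\},\dots\big).
\end{split}
\end{equation}
The sums run over all ways of filling the gaps with the $E_i$, each used once; gaps may stay empty. In the first sum the $E_i$ keep their order. In the second, which is absent for $m=0$, they keep their cyclic order. The sign is the Koszul sign of the permutation of the letters, where $D_0$ has degree $\deg D_0$ and every other letter $E$ has degree $|E|$.

The product (\ref{mod}) is given by the same formula with elements $a_i\in A$ in place of the $E_i$. Braces are replaced by evaluation, and $D_m\{\dots,E_0,\dots\}$ by $D_m(a_j,\dots,a_n,a_0,\alpha a_1,\dots,\alpha a_i)$. The two sums are the operations $\bullet_1$ and $\bullet_2$ of \cite{NT}.\footnote{Signs are printed in \cite{NT} for trivial automorphisms only. They agree with ours when the sum $\sum_{p\ge0}|D_p|$ in the formula for $\bullet_2$ is taken over $p<m$.}

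\begin{lemma}\label{key}
Let $(X,u)$ and $(Y,v)$ be squares of consecutive types over $K$ and $L$. Then, on $K^\natural\otimes L^\natural$,
$$
\tr u_X\bullet\tr v_Y=\tr{u*v}_{X*Y}.
$$
\end{lemma}
\pf By (\ref{expand}), the right hand side is the sum of all expressions
\begin{gather*}
\big(u\smile v\{X,\dots,X\}\big)\,|\,sT_1|\cdots|sT_l,\\
\big(Y\{X,\dots,u,\dots,X\}\smile v\{X,\dots,X\}\big)\,|\,sT_1|\cdots|sT_l,
\end{gather*}
where each $T_i$ is either $X$ or some $Y\{X,\dots,X\}$. These correspond bijectively to the terms of (\ref{bullet}) for all $n$ and $m$: replace $E_0$ by $u$, $D_0$ by $v$, the other $E_i$ by $X$ and the other $D_j$ by $Y$.

In such an expression, the maps defined on $K$ are applied to the factors of $\Delta^{n+1}$ in the order in which they are written. By cyclic invariance we may instead apply $u$ first, followed by the $n$ copies of $sX$, and then rotate the values into place. The values before the rotation form the component of length $n$ of $\tr u$. The same holds for $L$ and $\tr v$. So the expression is the corresponding term of (\ref{bullet}), evaluated on $\tr u\otimes\tr v$.

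To compare signs, apply $s$ to the zeroth entry of the result. Then the braces and the product $sE\otimes D\mapsto s(E\smile D)$ are operations of degree zero, applied to the values of $su$, $v$, $sX$ and $sY$. Only one of these maps, $su$, is odd. So the only sign is that of permuting the values, which is the sign in (\ref{bullet}). \epf

\section{The Fukaya category}\label{fukaya}

\begin{theorem}\label{main}
Formula (\ref{bullet}) defines natural morphisms of complexes (\ref{mod}) and (\ref{cat}), which for trivial automorphisms are the untwisted pairings of \cite{NT}. There is a natural homotopy $h$ such that
$$
(c\bullet c')\bullet c''-c\bullet(c'\bullet c'')=(dh)(c\otimes c'\otimes c''),
$$
where $c$ lies in $C_*(\E,\EE\alpha\beta)$ or in $C_*(A,A_\beta)$, $c'$ in $C_*(\E,\EE\beta\gamma)$, and $c''$ in $C_*(\E,\EE\gamma\delta)$.
\end{theorem}
\pf First consider (\ref{cat}) on the complexes $\widetilde C_*$. Take the three universal squares $(X,u)$, $(Y,v)$, $(Z,w)$. By Lemma \ref{key},
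$$
\bullet=\tr{u*v}\circ(\nu\otimes\nu).
$$
This is a morphism of complexes, by Proposition \ref{paste} and Lemma \ref{trace}. Applying Lemma \ref{key} twice, we find that the associator of $\bullet$ is
$$
\tr{(u*v)*w-u*(v*w)}\circ\nu^{\otimes3}=\tr{\nabla\theta}\circ\nu^{\otimes3}=dh,
\qquad h=\tr\theta\circ\nu^{\otimes3}.
$$
No choices were made, so $\bullet$ and $h$ are natural.

It remains to pass to two quotients. Expand $\tr\theta$ as in the proof of Lemma \ref{key}. This shows that $h$, like $\bullet$, is a signed sum of terms
\begin{equation}\label{shape}
(P\smile Q,\,T_1,\dots,T_l).
\end{equation}
Here $P$, $Q$ and the $T_i$ are iterated braces, twisted by automorphisms, in which every entry of the given chains occurs once. An entry can be an argument only of an entry of a later chain. The zeroth entry of the first chain occurs in $P$, and that of the last chain in $Q$.

Suppose that an entry of positive index is the zero-cochain $1$. In each term it receives arguments, or is an argument of a normalized cochain, or is one of the $T_i$. The term vanishes in the first two cases and is degenerate in the third. So $\bullet$ and $h$ descend to $C_*$.

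Finally, let $\pi$ be evaluation of cochains on the empty word. It is a morphism of algebras $\E\to A$, and it induces a surjective morphism of complexes $C_*(\E,\EE\alpha\beta)\to C_*(A,A_\beta)$. We have
$$
\pi\big(D\{E_1,\dots,E_n\}\big)=D(\pi E_1,\dots,\pi E_n),
$$
and the same holds for twisted braces, with $\beta$ applied to the arguments after $E_0$. Hence $\pi(c\bullet c')=\pi c\bullet c'$. Entries of the first chain never receive arguments in (\ref{shape}), so $\pi h(c\otimes c'\otimes c'')$ depends on $c$ only through $\pi c$. Applying $\pi$ to the identities for (\ref{cat}) gives those for (\ref{mod}). \epf

By (\ref{bullet}), the cycle $(1)\in C_*(\E,\EE\alpha\alpha)$ is a two-sided unit. So on homology we obtain a category and a functor $\alpha\mapsto H_*(A,A_\alpha)$.

\begin{remark}\label{infinite}
{\rm The proof is unchanged if one allows only cochains with finitely many homogeneous components in the number of arguments, which is no restriction for ungraded $A$. For such cochains \cite{NT} also considers infinite chains, replacing the direct sum over lengths by the product. The theorem holds for these too. Indeed, in (\ref{shape}) at most $l+2$ entries are not arguments of entries of later chains. So $l$ bounds the length of the last chain. Its finitely many relevant components accept a bounded number of arguments, which bounds the length of the preceding chain, and so on. Thus only finitely many terms contribute to each length.}
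\end{remark}

\section{The higher products}\label{higher}

We write $A_\infty$ operations as maps $m_n:(sC)^{\otimes n}\to sC$ of degree one.

\begin{theorem}
The complexes $C_*(\E,\EE\alpha\beta)$ form a strictly unital $A_\infty$ category with $m_1(sc)=-s\,bc$ and $m_2(sc\otimes sc')=(-1)^{|c|}s(c\bullet c')$. The pairing (\ref{mod}) extends to an $A_\infty$ functor $\alpha\mapsto C_*(A,A_\alpha)$, that is, to a right $A_\infty$ module.
\end{theorem}
\pf Consider formal words $\omega=sp_1\otimes\cdots\otimes sp_n$ of composable morphisms of twisting cochains. They have the deconcatenation coproduct and the differential (\ref{bar}), with $\nabla$ in place of $d$. Write $[\omega]=[p_1,\dots,p_n]$ and $G(\omega)=G\circ[\omega]$, and let $\omega(F)$ denote substitution in each letter. Put
$$
G_*\omega=\sum sG(\omega_1)\otimes\cdots\otimes sG(\omega_r),
$$
summed over the decompositions of $\omega$ into nonempty subwords. Both $\omega\mapsto\omega(F)$ and $G_*$ commute with the coproduct. They commute with $d$ by Lemma \ref{subst}(a) and (\ref{functor}). As in Lemma \ref{subst}(c), $\hat G\circ[\omega]=[G_*\omega]$ and $[\omega]\circ\hat F=[\omega(F)]$. Therefore $H_*G_*=H(G)_*$ and $G_*(\omega(F))=(G_*\omega)(F)$.

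Let $X_i:K_i\to\E$ be twisting cochains, $F_i=\tau+X_i$, and let $u_i:K_i\to\EE{\alpha_{i-1}}{\alpha_i}$ be arbitrary homogeneous maps. Put $F_{ij}=F_j(\cdots(F_{i+1}))$ and $F_{ii}=\tau$. Starting from the empty word, define
$$
W(u_1,\dots,u_n)=F_{n*}W(u_1,\dots,u_{n-1})\otimes s\,u_n(F_{0,n-1}).
$$
Let $s\mu_n(u_1,\dots,u_n)$ be the component of length one of $dW(u_1,\dots,u_n)$. Thus $\mu_1=-\nabla$, and for $n\ge2$
$$
\mu_n(u_1,\dots,u_n)=(-1)^{\eta_{n-1}}F_n\big(W(u_1,\dots,u_{n-1})\big)\cdot u_n(F_{0,n-1}).
$$
This is a morphism $F_{0n}(\alpha_0)\to\alpha_n(F_{0n})$. We claim that
\begin{align}
\Delta W(u_1,\dots,u_n)&=\sum_{i=0}^n(F_{in})_*W(u_1,\dots,u_i)\otimes W(u_{i+1},\dots,u_n)(F_{0i}),\label{Wcop}\\
dW(u_1,\dots,u_n)&=\sum_{i<j}(-1)^{\eta_i}W(u_1,\dots,u_i,\mu_{j-i}(u_{i+1},\dots,u_j),\dots,u_n).\label{Wdiff}
\end{align}
Both follow by induction on $n$. In (\ref{Wcop}), a cut before the last letter gives the terms $i<n$, and the cut after it gives $i=n$. In (\ref{Wdiff}), the differential of $F_{n*}W(u_1,\dots,u_{n-1})$ gives the terms $j<n$, and that of the last letter gives $i=n-1$. There remains the product of the last two letters. By (\ref{Wcop}), splitting off the last letter of $F_{n*}W(u_1,\dots,u_{n-1})$ gives
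$$
\sum_{i<n-1}(F_{in})_*W(u_1,\dots,u_i)\otimes sF_n\big(W(u_{i+1},\dots,u_{n-1})\big)(F_{0i}).
$$
Multiplying that letter by $u_n(F_{0,n-1})$, with the sign $(-1)^{\eta_{n-1}}$, gives the terms $j=n$, $i<n-1$. Now apply $d$ to (\ref{Wdiff}) and take the component of length one:
\begin{equation}\label{stasheff}
\sum_{i<j}(-1)^{\eta_i}\mu_{n-j+i+1}(u_1,\dots,u_i,\mu_{j-i}(u_{i+1},\dots,u_j),\dots,u_n)=0.
\end{equation}

For $n\ge2$, expand the trace of $\mu_n$ and rotate, as in Lemma \ref{key}. Each term contains $u_1,\dots,u_n$ once and in this order, and the maps $sX_i$ are even. Hence
$$
s\tr{\mu_n(u_1,\dots,u_n)}=m_n\circ(s\tr{u_1}\otimes\cdots\otimes s\tr{u_n})
$$
for an operation $m_n$ which does not depend on the $K_i$, $X_i$, $u_i$. Take the trace of (\ref{stasheff}) for the universal squares. By Lemma \ref{trace}(a) we get the $A_\infty$ identity precomposed with $s\tr{u_1}\otimes\cdots\otimes s\tr{u_n}$, and this map is surjective.

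The terms of $m_n$ have the form (\ref{shape}). So, as in Theorem \ref{main}, they descend to $C_*$, and along $\pi$ they give the module. For $n\ge3$ the word $W(u_1,\dots,u_{n-1})$ has length at least two. The outermost cochain of $P$ is therefore an entry of positive index of the last chain, and the zeroth entries of all other chains are arguments. Thus $m_n$ vanishes if one of the chains is $(1)$. \epf

\section{The periodic cyclic complex}\label{cyclic}

Let all automorphisms be trivial, and let traces take values in $C_*$. Put $\tr{u_0,\dots,u_n}=u_0|[u_1,\dots,u_n]$ on $K^\natural$. Connes' operator $B$ sums the cyclic permutations of a chain and puts $1$ in front, so $B\tr u=\tr{1,u}$. Expansion as in Lemma \ref{key} defines an operation $\bullet_3$ with
$$
\tr u\bullet_3\tr v=\tr{1,G(u),v(F)}.
$$
Its terms are obtained by permuting both chains cyclically, inserting the $D_j\{\dots\}$ among the $E_i$ so that $E_0$ precedes $D_0$, and putting $1$ in front. These are the terms of the operation $\bullet_3$ of \cite{NT}; we take their signs from the displayed formula. By the argument in Theorem \ref{main}, $\bullet_3$ descends along $\pi$, and it vanishes if any entry, including a zeroth one, equals $1$.

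\begin{theorem}
Let $t$ be a variable of degree two. For both pairings, $\bullet+t\,\bullet_3$ is a morphism of complexes with respect to $b+tB$.
\end{theorem}
\pf The coefficient of $t^0$ is Theorem \ref{main}. The coefficient of $t^2$ vanishes because $B\circ\bullet_3$, $\bullet_3\circ(B\otimes1)$ and $\bullet_3\circ(1\otimes B)$ are zero. For the coefficient of $t$, take universal squares and put $p=G(u)$, $q=v(F)$, $r=v\circ[u]$. The proof of Lemma \ref{trace}(a), with $d[p,q]=-[p\cdot q]$, gives
$$
d\tr{1,p,q}=\tr{p,q}+\tr{q,p}-\tr{1,p\cdot q}.
$$
Also $B(\tr u\bullet\tr v)=\tr{1,p\cdot q}$. So we have to show that
\begin{equation}\label{last}
B\tr u\bullet\tr v+\tr u\bullet B\tr v=\tr{p,q}+\tr{q,p}.
\end{equation}
Adjoin a parameter $\epsilon$ of degree one with $\epsilon^2=0$; that is, tensor the parameter coalgebra with the dual of $k[\epsilon]$. Then $(X+\epsilon u,1)$ is a square, and $\widehat{X+\epsilon u}=\hat X-\epsilon[u]$. Hence $\tr1_{X+\epsilon u}=\tr1_X-\epsilon B\tr u$, and likewise for $(Y,v)$. Since $G(1)=1$, Lemma \ref{key} gives
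$$
\tr1_{X+\epsilon u}\bullet\tr v=\tr{q-\epsilon r}_{X*Y+\epsilon p},\qquad
\tr u\bullet\tr1_{Y+\epsilon v}=\tr{p+\epsilon r}_{X*Y+\epsilon q}.
$$
The coefficients of $-\epsilon$ are
$$
B\tr u\bullet\tr v=\tr{q,p}+\tr r,\qquad \tr u\bullet B\tr v=\tr{p,q}-\tr r .
$$
Their sum is (\ref{last}). Applying $\pi$ gives the statement for (\ref{mod}). \epf

The bound in Remark \ref{infinite} applies to $\bullet_3$ as well. Putting $t=1$ therefore gives the pairings of periodic cyclic complexes.

\end{document}
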